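\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hx}{\hat{x}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\KL}{KL}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Phase Retrieval over Arbitrary Sets:\\ Sharp Stability and Minimax Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real phase retrieval from $N$ random quadratic measurements of a signal in an arbitrary set $T\subset\R^n$. Eldar and Mendelson showed that $N\gtrsim E^2$ measurements give stability, where $E$ is a Gaussian width attached to $T$. We prove that for Gaussian measurements this condition is also necessary, for every $T$: the stability constant is at most $C\exp(-cE^2/N)$. The proof rests on a converse to Gordon's escape theorem that requires no convexity. For noisy measurements we determine the minimax error for every closed $T$ and every noise level $\sigma\ge0$, up to constant factors in the error and in $N$. It is the largest scale at which $T$ looks $N$-dimensional, as measured by a noise-adjusted Hausdorff content. The upper bound needs only a finite noise variance. It removes the logarithm from the general bound of Lecu\'e and Mendelson, and it can be smaller than that bound by a power of $N$.
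\end{abstract}

\section{Introduction}

In phase retrieval one observes
\begin{equation}\label{eq:meas}
y_i=\inr{a_i,x_0}^2+w_i,\qquad i=1,\ldots,N,
\end{equation}
where the vectors $a_i\in\R^n$ are known and $w_i$ is noise. The aim is to find $x_0$ up to sign. Prior information, such as sparsity or smoothness, is expressed by requiring $x_0$ to belong to a given set $T$. One would like to know how many random measurements make the noiseless map stably invertible on $T$, and how accurately $x_0$ can be estimated from noisy data.

Eldar and Mendelson \cite{EM} posed both questions for general $T$. They proved that $N\gtrsim E^2$ subgaussian measurements suffice for stability, where $E$ is the Gaussian width of the normalized sums and differences of points of $T$. They also bounded the error of an approximate empirical risk minimizer, and left the optimality of their noisy bounds unproved. Lecu\'e and Mendelson \cite{LM} obtained a better error bound for least squares. It is expressed through localized Gaussian widths, assumes subgaussian noise, and carries a factor $\sqrt{\log N}$. Their minimax lower bound involves packing numbers instead of widths, so the two bounds are close only for special sets. Much of the later work concerns particular signal classes. For example, Cai, Li and Ma \cite{CLM} treat sparse vectors, and Huang, Li and Needell \cite{HLN} obtain optimal rates for least squares on the whole space when the noise has $q>2$ moments.

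More is known for linear measurements. Gordon's theorem \cite{Gor} shows that a Gaussian matrix is bounded below on a subset of the sphere once the number of rows exceeds the squared width of the set. A converse is known for spherically convex sets \cite{ALMT,OT}, and there are lower bounds for two-sided embeddings of general sets \cite{ITS}. In regression, the principle of Le Cam and Birg\'e \cite{LC,Bir} says that local entropy governs the minimax rate. Mendelson \cite{Men} established it at all noise levels, up to a negligible term, for convex, centrally symmetric, subgaussian classes. Prasadan and Neykov \cite{PN} treat bounded star-shaped classes. The class $\{\inr{\cdot,x}^2:x\in T\}$ is in general neither star-shaped nor subgaussian. Finally, exact recovery of a fixed signal from noiseless data is known to be possible under conditions on fractal dimension, both with and without the phase \cite{ABDKR,RT}.

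Here we answer both questions for general sets. Our first result is that the sufficient condition of \cite{EM} is necessary for Gaussian measurements, whatever the set $T$. Below the threshold, the stability constant is exponentially small in $E^2/N$. The main step is a converse to Gordon's theorem for arbitrary subsets of the Euclidean ball.

Our second result identifies the minimax error in \eqref{eq:meas} for every closed set and every noise level. The answer is not given by Gaussian widths, and when the noise is small it is not given by local entropy either. It is described by a single parameter $r_m(T,\sigma)$, with $m$ proportional to $N$. This parameter reduces to local entropy when the error is below the noise level or when $T$ is convex, and to Hausdorff content when $\sigma=0$. The matching bounds hold for all isotropic log-concave measurement vectors, and more generally under a small-ball condition and a fourth moment bound. A version of the upper bound holds under the assumptions of \cite{EM,LM}. Our estimator uses the value of $\sigma$, and we make no claim about its computational cost.

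Several ingredients are borrowed. The estimator combines tests between pairs of points \cite{LC,Bir} with median-of-means matches \cite{LuM}. The lower bound uses Frostman measures and the energy method from the theory of projections \cite{Mat,How}. Lemma~\ref{lem:uniform} is an application of the small-ball method \cite{KM}.

Section~\ref{sec:main} states the results. Stability is treated in Section~\ref{sec:stab}, noisy recovery in Section~\ref{sec:noise}, and linear measurements in Section~\ref{sec:linear}.

We write $\|\cdot\|$ for the Euclidean norm and $B_2^n$ for its unit ball. The letters $c,C$ denote positive constants that may change from line to line. They depend at most on the parameters $\lambda,L,\kappa$ introduced below, and $\lesssim$ and $\sim$ hide constants of the same kind. For $V\subset\R^n$ and a standard Gaussian vector $g$, we set $\ell(V)=\E\sup_{v\in V}|\inr{g,v}|$ and $\ell(\emptyset)=0$.

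\section{Problem Formulation and Main Results}\label{sec:main}

Let $A$ be the matrix with rows $a_i$. Put $\phi(z)=(z_i^2)_{i\le N}$ and $f_x(a)=\inr{a,x}^2$, so that $y=\phi(Ax_0)+w$. As in \cite{EM,LM}, errors are measured by
\[
d(s,t)=\|s-t\|\,\|s+t\|.
\]
With $u=s-t$ and $v=s+t$, the nonzero eigenvalues of $ss^\top-tt^\top=\frac12(uv^\top+vu^\top)$ are among $\frac12(\inr{u,v}\pm\|u\|\|v\|)$. Hence $d(s,t)$ is the nuclear norm of $ss^\top-tt^\top$. In particular $d$ satisfies the triangle inequality, and
\begin{equation}\label{eq:trace}
\big|\|s\|^2-\|t\|^2\big|\le d(s,t)\le\|s\|^2+\|t\|^2 .
\end{equation}
Diameters and closed balls $B(x,r)$ refer to $d$, unless they are called Euclidean.

\subsection{Assumptions on $x_0$, $a$ and $w$}

The signal belongs to a nonempty set $T\subset\R^n$. The pairs $(a_i,w_i)$ are independent copies of a pair $(a,w)$ with
\[
\E\inr{a,t}^2=\|t\|^2\ \ (t\in\R^n),\qquad \E(w\mid a)=0,\qquad \E w^2\le\sigma^2 .
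\]
By the Cauchy--Schwarz inequality, $\E|f_s-f_t|\le d(s,t)$. We assume in addition one of the following conditions, both taken from \cite{EM}.
\begin{itemize}
\item[(A)] There is $\lambda\ge1$ with $\Pr(|\inr{a,t}|\le u)\le\lambda u$ for all unit vectors $t$ and all $u\ge0$.
\item[(B)] The vector $a$ is $L$-subgaussian, that is, $\Pr(|\inr{a,t}|\ge Lu)\le2e^{-u^2/2}$ for unit vectors $t$ and $u\ge1$. Moreover, $\E|f_s-f_t|\ge\kappa\, d(s,t)$ for all $s,t\in T$, where $\kappa>0$.
\end{itemize}
The standard Gaussian vector satisfies both, with absolute constants. Since $f_s-f_t=\inr{a,s-t}\inr{a,s+t}$, condition (A) gives
\begin{equation}\label{eq:sb}
\Pr\big(|f_s-f_t|\le u\,d(s,t)\big)\le2\lambda\sqrt u\qquad\text{whenever } d(s,t)>0,\ u\ge 0.
\end{equation}

\subsection{Stability Results}

Following \cite{LM}, define for $R\ge0$
\[
T_{\pm,R}=\Big\{\frac{s\pm t}{\|s\pm t\|}:\ s,t\in T,\ d(s,t)>R\Big\},\qquad E_R=\max\{\ell(T_{+,R}),\ell(T_{-,R})\},
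\]
and put $E=E_0$.\footnote{The parameter in \cite{EM} also admits pairs with $s=\pm t$, which adds the vectors $t/\|t\|$. Apart from at most one pair $\pm t$, every $t\in T$ has a partner $s\ne\pm t$ in $T$ with $\|s\|\le\|t\|$. Then $t/\|t\|\in[0,1]T_{+,0}+[0,1]T_{-,0}$. So, if $E>0$, that parameter is at most $2E+1\le4E$, and Theorem~\ref{thm:stab}(2) holds for it as well.} The stability constant of $A$ on $T$ is
\[
\alpha(A,T)=\inf_{s,t\in T,\ s\ne\pm t}\frac{\|\phi(As)-\phi(At)\|_1}{N\,d(s,t)} .
\]

\begin{Theorem}\label{thm:stab}
Let $A$ be a standard Gaussian matrix and let $T$ contain two points with $s\ne\pm t$. The following hold with absolute constants.
\begin{enumerate}
\item If $N\ge CE^2$, then $\alpha(A,T)\ge c$ with probability at least $1-e^{-cN}$.
\item For every $N$, with probability at least $1-2\exp(-c\max\{N,E^2\})$,
\[
\alpha(A,T)\le C\exp(-cE^2/N).
\]
\end{enumerate}
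\end{Theorem}

Apart from the probability estimate, the first part is \cite[Theorem 2.4]{EM}. The second part shows that, for every set, a stability constant of order one requires $N\gtrsim E^2$. Its exponent is sharp, and it fails for some subgaussian ensembles; see Section~\ref{sec:stabex}. We deduce it from the following statement.

\begin{Theorem}\label{thm:gordon}
Let $V\subset B_2^n$ be nonempty and let $A$ be a standard Gaussian $N\times n$ matrix. With probability at least $1-\exp(-c\max\{N,\ell^2(V)\})$ there is $v\in V$ with
\[
\|Av\|\le C\sqrt N\exp\big(-c\,\ell^2(V)/N\big).
\]
Here $c$ and $C$ are absolute constants.
\end{Theorem}

\subsection{Noisy Recovery Results}

\begin{Definition}\label{def:r}
For $m>0$ and $\sigma\ge0$ let $h(\delta)=(\sigma^2+\delta^2)^m$. For $S\subset\R^n$ let
\[
\cH(S)=\inf\sum_jh(\diam S_j),
\]
where the infimum is over finite or countable covers of $S$ by nonempty sets $S_j$. Set
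\[
r_m(T,\sigma)=\sup\big\{\diam S:\ S\subset T\text{ nonempty and bounded},\ \cH(S)\ge h(\tfrac12\diam S)\big\}.
\]
\end{Definition}

One always has $\cH(S)\le h(\diam S)$, so the sets in this definition are those that cannot be covered much more cheaply than by a single piece. When $\sigma=0$, $\cH$ is the $2m$-dimensional Hausdorff content. Because $(\sum_ju_j^m)^{1/m}$ is nonincreasing in $m$, so is $r_m$. Below, $\eps/\sigma=\infty$ if $\sigma=0$.

\begin{Theorem}\label{thm:upper}
Assume (A) or (B). There are constants $c_1,c,C$ with the following property. Let $\eps>0$ satisfy $\eps\ge r_{c_1N}(T,\sigma)$; under (B), assume also that $E_\eps\le c\sqrt N$. Then there is an estimator $\hx\in T$ such that, for every $x_0\in T$,
\[
\Pr\big(d(\hx,x_0)>C\eps\big)\le C\exp\big(-cN\min\{1,\eps^2/\sigma^2\}\big).
\]
\end{Theorem}

To state the optimality of this bound, let the noise be $N(0,\sigma^2)$ and independent of $a$. Define the minimax error by
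\[
\fM_N(T,\sigma)=\inf\Big\{\rho\ge0:\ \text{some estimator has }\sup_{x_0\in T}\Pr\big(d(\hx,x_0)>\rho\big)\le\tfrac14\Big\}.
\]

\begin{Theorem}\label{thm:minimax}
Assume (A) and $\E\inr{a,t}^4\le L^4\|t\|^4$ for all $t$. There are $c,C,N_0$, depending only on $\lambda$ and $L$, such that for every closed $T\subset\R^n$, every $\sigma\ge0$ and every $N\ge N_0$,
\[
\frac1{200}\,r_{CN}(T,\sigma)\ \le\ \fM_N(T,\sigma)\ \le\ C\,r_{cN}(T,\sigma).
\]
\end{Theorem}

Every isotropic log-concave vector satisfies these hypotheses with absolute constants. Estimating $r_m$ by Gaussian widths gives the next result.

\begin{Corollary}\label{cor:width}
Assume (A) or (B), and let $\eps>0$ satisfy $E_\eps\le c\sqrt N\min\{1,\eps/\sigma\}$. Then the conclusion of Theorem~\ref{thm:upper} holds. In particular, if $N\ge CE^2$ and $\sigma E>0$, there is an estimator with $d(\hx,x_0)\le C\sigma E/\sqrt N$ with probability at least $1-Ce^{-E^2}$.
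\end{Corollary}

Theorem A of \cite{LM} is the corresponding bound for least squares, with $\|w\|_{\psi_2}\sqrt{\log N}$ in place of $\sigma$. Section~\ref{sec:ex} shows that Theorem~\ref{thm:upper} can be far stronger than Corollary~\ref{cor:width}.

\subsection{Technical Tools}

We use the following standard facts; see \cite{LT,Ver} for the first three. Here $V\subset B_2^n$, and $g$ and $A$ are standard Gaussian.
\begin{itemize}
\item \emph{Gaussian concentration.} The variance of $\sup_{v\in V}\inr{g,v}$ is at most $1$. For $t>0$, each of the events $\{\sup_{V}\|Av\|>\sqrt N+\ell(V)+t\}$ and, for fixed $v\in B_2^n$, $\{\|Av\|>\sqrt N+t\}$ has probability at most $e^{-t^2/2}$.
\item \emph{Sudakov's inequality.} The set $V$ is covered by $\exp(C\ell^2(V)/\rho^2)$ Euclidean balls of radius $\rho$.
\item \emph{Talagrand's comparison.} If $a$ is $L$-subgaussian and $\epsilon_i$ are independent random signs, then $\E\sup_V|\sum_{i\le N}\epsilon_i\inr{a_i,v}|\le CL\sqrt N\,\ell(V)$.
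\item \emph{Reverse hypercontractivity} \cite{Bor}. Let $(\xi,\zeta)$ be jointly Gaussian standard vectors with $\E\xi\zeta^\top=\rho I$. If $p,q\in(0,1]$ and $(1-p)(1-q)\ge\rho^2$, then $\E F_1(\xi)F_2(\zeta)\ge\|F_1(\xi)\|_{L_p}\|F_2(\zeta)\|_{L_q}$ for all $F_1,F_2\ge0$.
\item \emph{Fano's inequality.} For probability measures $P,Q$ and an event $F$,
\begin{equation}\label{eq:fano}
P(F)\log(1/Q(F))\le\KL(P\,\|\,Q)+\log2 .
\end{equation}
\end{itemize}

We also need to compare $d$ with $\varrho(s,t)=\min\{\|s-t\|,\|s+t\|\}$.

\begin{Lemma}\label{lem:geom}
If $\|s\|,\|t\|\le M$, then $\|s\|\varrho(s,t)\le d(s,t)\le2M\varrho(s,t)$. If $\diam S\le D$ with $D>0$, $x_*\in S$ and $M^2=\|x_*\|^2+D$, then every $x\in S$ satisfies $\|x\|\le M$ and $\varrho(x,x_*)\le\sqrt2D/M$.
\end{Lemma}

\begin{proof}
The larger of $\|s\pm t\|$ lies between $\|s\|$ and $2M$, which gives the first claim. The bound $\|x\|\le M$ follows from \eqref{eq:trace}. For the last claim, add the inequalities $\varrho^2(x,x_*)\|x_*\|^2\le D^2$ and $\varrho^2(x,x_*)D\le D^2$.
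\end{proof}

\section{Stability Results}\label{sec:stab}

\subsection{Proof of Theorem~\ref{thm:gordon}}

We write $A$ as a sum of independent Gaussian matrices with geometrically decreasing variances, and reveal them one at a time. At each step we keep only those $v$ whose current image is nearly cancelled by the new matrix. We show that a step typically costs $O(N)$ out of a budget of order $\ell^2(V)$.

Fix $\ell>0$, and put $c_0=2^{-16}$ and $R_*=2^{10}\sqrt N$. Let $\gamma$ be the standard Gaussian measure on $\R^n$. For a finite $V\subset B_2^n$ and $\beta>0$, set
\[
\Omega_\beta(V)=\{g\in\R^n:\ |\inr{g,v}-\ell|\le\beta/\ell\text{ for some }v\in V\}.
\]
Call $V$ \emph{$\beta$-rich} if $\gamma(\Omega_\beta(V))\ge e^{-\beta}$. A rich set is nonempty.

\begin{Lemma}\label{lem:step}
Let $V$ be $\beta$-rich, let $R\ge R_*$, and suppose that $\beta':=\beta+2R^2\le c_0\ell^2$. Let $(b_v)_{v\in V}$ be vectors in $RB_2^N$, and let $G$ be a standard Gaussian $N\times n$ matrix. With probability at least $1-e^{-c_0R^2}$, the set
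\[
V'(G)=\{v\in V:\ \|b_v+Gv\|\le R/8\}
\]
is $\beta'$-rich.
\end{Lemma}

\begin{proof}
The ball $RB_2^N$ is covered by $33^N$ Euclidean balls of radius $R/16$ with centres in it. Hence there is $z\in RB_2^N$ for which $V_z=\{v\in V:\|b_v+z\|\le R/16\}$ and $\Omega=\Omega_\beta(V_z)$ satisfy
\begin{equation}\label{eq:pigeon}
\gamma(\Omega)\ge33^{-N}e^{-\beta}\ge e^{-\beta-R^2}.
\end{equation}
For $\xi\in\Omega$, choose measurably $v(\xi)\in V_z$ with $|\inr{\xi,v(\xi)}-\ell|\le\beta/\ell$.

Write $z=\rho\ell e$ with $e$ a unit vector and $0\le\rho\le R/\ell$, and put $\bar\rho=\sqrt{1-\rho^2}$. Let $g\sim\gamma$ be independent of $G$, and define
\[
\xi=\bar\rho g+\rho G^\top e,\qquad \xi'=-\rho g+\bar\rho G^\top e,\qquad G'=(I-ee^\top)G+e\,\xi'^\top .
\]
By rotation invariance, $\xi\sim\gamma$ and $G'$ is a standard Gaussian matrix independent of $\xi$. Also $G^\top e=\rho\xi+\bar\rho\xi'$ and $g=\bar\rho\xi-\rho\xi'$.

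Suppose that $\xi\in\Omega$ and that $v=v(\xi)$ satisfies $\|G'v\|\le R/32$. We have
\[
Gv-z=(I-ee^\top)G'v+\bar\rho\inr{\xi',v}e+\rho(\inr{\xi,v}-\ell)e,\qquad \inr{\xi',v}=\inr{e,G'v}.
\]
Thus $\|Gv-z\|\le R/32+c_0R\le R/16$, and so $v\in V'(G)$. Moreover,
\[
|\inr{g,v}-\ell|\le\beta/\ell+(1-\bar\rho)\ell+\rho R/32\le\beta'/\ell .
\]
Therefore $g\in\Omega_{\beta'}(V'(G))$.

Let $\mathcal B$ be the event that $V'(G)$ is not $\beta'$-rich. We use the implication just proved, the independence of $g$ and $G$, and the independence of $\xi$ and $G'$. Since $\sqrt N\le R/64$, they give
\begin{equation}\label{eq:joint}
\Pr(\xi\in\Omega,\ \mathcal B)\le e^{-\beta'}+\gamma(\Omega)e^{-2^{-13}R^2}\le2\gamma(\Omega)e^{-2^{-13}R^2},
\end{equation}
where the last step uses \eqref{eq:pigeon}.

For a bound in the other direction, note that $\xi$ and $G$ are conditionally independent given $G^\top e$. Apply reverse hypercontractivity to the pair $(\xi,G^\top e)$, with $F_1=1_\Omega$, $F_2=\Pr(\mathcal B\mid G^\top e)$, $p=1-2\rho^2$ and $q=1/2$. Since $1/p\le1+4\rho^2$ and $\sqrt{F_2}\ge F_2$,
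\[
\Pr(\xi\in\Omega,\ \mathcal B)\ge\gamma(\Omega)^{1+4\rho^2}\Pr(\mathcal B)^2 .
\]
By \eqref{eq:pigeon}, $\gamma(\Omega)^{-4\rho^2}\le\exp(4c_0R^2)=\exp(2^{-14}R^2)$. Comparing with \eqref{eq:joint}, we get $\Pr(\mathcal B)^2\le2\exp(-2^{-14}R^2)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gordon}]
Replace $V$ by $V\cup(-V)$, and then by a finite subset, so that $\ell:=\E\max_{V}\inr{g,v}$ is at least half the original width. (If $V=\{0\}$ there is nothing to prove.) If $\ell^2<2^{40}N$, fix any $v\in V$. Then $\|Av\|\le2\sqrt N$ with probability at least $1-e^{-N/2}$, which suffices. So assume that $\ell^2\ge2^{40}N$, and put $J=\lfloor c_0\ell^2/(16R_*^2)\rfloor\ge1$.

Let $G_1,\dots,G_J$ be independent standard Gaussian matrices. Start from $V_0=V$, $\beta_0=2\ell$, $b_v^0=0$ and $R_0=R_*$. By Chebyshev's inequality, $\gamma(\Omega_{\beta_0}(V))\ge3/4$, so $V_0$ is $\beta_0$-rich.

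At step $j$ we have a $\beta_{j-1}$-rich set $V_{j-1}$ and vectors with $\|b_v^{j-1}\|\le R_{j-1}$. Try $R=R_{j-1},2R_{j-1},4R_{j-1},\dots$ in turn. Let $U_j$ be the first value of $R$ for which one of the following occurs.
\begin{itemize}
\item $\beta_{j-1}+2R^2>c_0\ell^2$. In this case the construction is aborted.
\item The budget is not exceeded, and the conclusion of Lemma~\ref{lem:step} holds for $G_j$. In this case put
\[
V_j=V'(G_j),\quad\beta_j=\beta_{j-1}+2U_j^2,\quad b_v^j=2(b_v^{j-1}+G_jv),\quad R_j=\max\{R_*,U_j/4\}.
\]
\end{itemize}
In the second case $\|b_v^j\|\le U_j/4\le R_j$ on $V_j$, so the construction can continue.

Let $\zeta_j=U_j/2$ if $U_j>R_{j-1}$. Otherwise, and at all steps after an abort, let $\zeta_j=0$. If $\zeta_j=R>0$, then the lemma was applicable at $R$ and its conclusion failed. Hence
\[
\E\big(e^{c_0\zeta_j^2/2}\mid G_1,\dots,G_{j-1}\big)\le1+\sum_{k\ge0}e^{-c_04^kR_*^2/2}\le2 .
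\]
With $U_0=0$ we have $U_j^2\le R_*^2+U_{j-1}^2/16+4\zeta_j^2$. Summing over the steps performed gives $\sum U_j^2\le2JR_*^2+5\sum\zeta_j^2$.

An abort means that $2\ell+2\sum U_j^2>c_0\ell^2$. Both $2\ell$ and $4JR_*^2$ are at most $c_0\ell^2/4$, so an abort forces $\sum\zeta_j^2>c_0\ell^2/20$. By Markov's inequality, its probability is at most
\[
2^J\exp(-c_0^2\ell^2/40)\le\exp(-c_0^2\ell^2/80).
\]

If there is no abort, take any $v\in V_J$. Then
\[
\Big\|\sum_{j=1}^J2^{J-j+1}G_jv\Big\|=\|b_v^J\|\le U_J/4\le\ell .
\]
The matrix in this sum equals $\varsigma A$, where $A$ is standard Gaussian and $\varsigma\ge2^J$. Hence $\|Av\|\le2^{-J}\ell\le C\sqrt Ne^{-c\ell^2/N}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

The following lemma gives the first part of the theorem and is used again in Section~\ref{sec:noise}.

\begin{Lemma}\label{lem:uniform}
Under (B) there are $\theta,p,c\in(0,1)$, depending only on $L$ and $\kappa$, such that
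\begin{equation}\label{eq:weak}
\Pr\big(|f_s-f_t|\ge\theta\,d(s,t)\big)\ge p\qquad(s,t\in T).
\end{equation}
If $E_R\le c\sqrt N$, then the following holds with probability at least $1-e^{-cN}$: for all $s,t\in T$ with $d(s,t)>R$, at least $pN/2$ indices satisfy $|f_s-f_t|(a_i)\ge\theta\,d(s,t)$.
\end{Lemma}

\begin{proof}
Let $u,v$ be the normalizations of $s-t$ and $s+t$, and let $Z=|\inr{a,u}\inr{a,v}|$. Then $\E Z\ge\kappa$ and $\E Z^2\le CL^4$. By the Paley--Zygmund inequality, $\Pr(Z\ge\kappa/2)\ge2p$ for some $p=p(L,\kappa)>0$. Each factor of $Z$ exceeds $\sqrt{2/p}$ with probability at most $p/2$. So, with probability at least $p$, both factors are at least $2\vartheta$, where $\vartheta=\frac\kappa4\sqrt{p/2}$.

Let $\chi:\R\to[0,1]$ be $\vartheta^{-1}$-Lipschitz, with $\chi(x)=0$ for $|x|\le\vartheta$ and $\chi(x)=1$ for $|x|\ge2\vartheta$. Put
\[
F_{u,v}(a)=\big(\chi(\inr{a,u})+\chi(\inr{a,v})-1\big)_+ .
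\]
Then $0\le F_{u,v}\le1_{\{Z\ge\vartheta^2\}}$ and $\E F_{u,v}\ge p$. This proves \eqref{eq:weak} with $\theta=\vartheta^2$. Now apply symmetrization, the contraction principle (first to $x\mapsto(x-1)_+$, then to $\chi$), and Talagrand's comparison. Over the pairs with $d(s,t)>R$ they give
\[
\E\sup\Big(\E F_{u,v}-\frac1N\sum_iF_{u,v}(a_i)\Big)\le\frac{CLE_R}{\vartheta\sqrt N}\le\frac p4 .
\]
By the bounded differences inequality, the supremum is at most $p/2$ with probability at least $1-e^{-p^2N/8}$.
\end{proof}

Taking $R=0$ yields $\alpha(A,T)\ge\theta p/2$, which is the first part of Theorem~\ref{thm:stab}.

For the second part, apply Theorem~\ref{thm:gordon} to whichever of $T_{+,0},T_{-,0}$ has width $E$. This produces $s,t\in T$ for which one of the normalized vectors, say $v$, satisfies $\|Av\|\le C\sqrt Ne^{-cE^2/N}$. By Gaussian concentration, with probability at least $1-e^{-(N+E^2)/2}$, every vector $u$ in the other set satisfies $\|Au\|\le2(\sqrt N+E)$. Therefore
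\[
\alpha(A,T)\le\frac{\|Au\|\,\|Av\|}N\le C\Big(1+\frac E{\sqrt N}\Big)e^{-cE^2/N}\le C'e^{-c'E^2/N}.\tag*{$\square$}
\]

\subsection{Examples}\label{sec:stabex}

\subsubsection{Finite Sets}
Let $A$ be Gaussian and $T$ finite. By \eqref{eq:sb}, a given pair satisfies $|f_s-f_t|(a_i)\le u\,d(s,t)$ for at least half of the indices with probability at most $(Cu)^{N/4}$. A union bound gives $\alpha(A,T)\ge c|T|^{-8/N}$ with probability at least $1-e^{-N}$. For $T=\{e_1,\dots,e_n\}$ we have $E^2\sim\log n$, so $\alpha(A,T)\ge c\exp(-CE^2/N)$. Thus only the constants in Theorem~\ref{thm:stab}(2) can be improved.

\subsubsection{A Non-Gaussian Ensemble}
Let the entries of $A$ be independent and uniform on $\{\pm\frac12,\pm\frac{\sqrt7}2\}$, and let $T=\{3^je_j:j\le n\}$. For $s=3^je_j$ and $t=3^ie_i$ with $i<j$, one always has $|f_s-f_t|\ge9^j/18\ge d(s,t)/20$. So (B) holds and $\alpha(A,T)\ge1/20$ for every $N\ge1$, although $E^2\sim\log n$. The converse therefore does not extend to all subgaussian ensembles.

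\section{Noisy Measurements}\label{sec:noise}

\subsection{Preliminaries: Covers and Measures}

Fix $m$ and $\sigma$, and write $r_m=r_m(T,\sigma)$. Let $\cH^\eps$ be defined as $\cH$, but using only sets of diameter at most $\eps$. It is countably subadditive.

\begin{Lemma}\label{lem:refine}
If $\eps>0$ and $\eps\ge r_m$, then $\cH^\eps(S)\le h(\diam S)$ for every nonempty bounded $S\subset T$.
\end{Lemma}

\begin{proof}
We use induction on $k$, for sets with $D=\diam S\le2^k\eps$. If $D\le\eps$, then $S$ covers itself. If $D>\eps$, then by the definition of $r_m$ there is a cover by sets $S_j\subset S$ with $\sum_jh(\diam S_j)<h(D/2)$. Each $S_j$ then has diameter less than $D/2$. The induction hypothesis gives $\cH^\eps(S)\le\sum_jh(\diam S_j)\le h(D)$.
\end{proof}

The estimator needs one cover that is economical near every point and at every scale. Its radii may vary from place to place and may be much smaller than $\eps$.

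\begin{Lemma}\label{lem:cover}
Let $\eps>0$ and $\eps\ge r_m$. There are at most countably many points $x_j\in T$ and radii $\delta_j\in[0,\eps]$ such that $T\subset\bigcup_jB(x_j,\delta_j)$ and
\begin{equation}\label{eq:cover}
\sum_{j:\ d(x_j,x)\le R}h(\delta_j)\le8\,\frac R\eps\,h(4R)\qquad\text{for all }x\in\R^n,\ R\ge\eps .
\end{equation}
\end{Lemma}

\begin{proof}
Split $T$ into the shells $T^k=\{t\in T:k\eps\le\|t\|^2<(k+1)\eps\}$. Each is bounded, so $\cH^\eps(T^k)<\infty$. Cover each nonempty shell by subsets $S_j$ of diameters $\delta_j\le\eps$ with $\sum_jh(\delta_j)\le\cH^\eps(T^k)+h(\eps)$, and pick $x_j\in S_j$.

Fix a shell, let $I$ be the set of its indices with $d(x_j,x)\le R$, and let $S=\bigcup_{j\in I}S_j$. Then $\diam S\le4R$. By subadditivity, $\cH^\eps(T^k)\le\sum_{j\notin I}h(\delta_j)+\cH^\eps(S)$. Together with Lemma~\ref{lem:refine}, this gives
\[
\sum_{j\in I}h(\delta_j)\le\cH^\eps(S)+h(\eps)\le2h(4R).
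\]
By \eqref{eq:trace}, the ball $B(x,R)$ meets at most $4R/\eps$ shells.
\end{proof}

The next lemma is a form of Frostman's lemma \cite{Mat,How}. We include a proof because we need constants that do not depend on $n$, $m$ or $\sigma$. The argument is of the primal--dual type used for clustering in \cite{CP}.

\begin{Lemma}\label{lem:frostman}
If $S$ is compact and $\cH(S)>0$, there is a probability measure $\mu$ on $S$ with $\mu(U)\le h(5\diam U)/\cH(S)$ for every nonempty Borel set $U$.
\end{Lemma}

\begin{proof}
Fix $\eta>0$ and a finite $\eta$-net $F$ of $S$. Write $|U|=\max\{\diam U,\eta\}$. Let $\nu$ be a measure on $F$ of largest total mass subject to $\nu(U)\le h(5|U|)$ for all nonempty $U\subset F$. Call $U$ tight if equality holds. By maximality, every point of $F$ lies in a tight set.

Go through the tight sets in order of decreasing $|U|$, and select each one that is disjoint from those already selected. Every tight set $U$ meets a selected set $U_j$ with $|U_j|\ge|U|$. Hence the $2|U_j|$-neighbourhoods of the sets $U_j$ cover $S$, and
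\[
\cH(S)\le\sum_jh(5|U_j|)=\sum_j\nu(U_j)\le\nu(F).
\]
So $\mu_\eta=\nu/\nu(F)$ satisfies $\mu_\eta(U)\le h(5|U|)/\cH(S)$. Let $\mu$ be a weak limit point as $\eta\to0$. The required bound holds for open sets. It extends to all Borel sets by passing to small open neighbourhoods, since $h$ is continuous.
\end{proof}

\subsection{The Recovery Algorithm}

Let $\theta,p$ satisfy \eqref{eq:weak}. Under (B) they are given by Lemma~\ref{lem:uniform}. Under (A) take $\theta=(4\lambda)^{-2}$ and $p=1/2$, by \eqref{eq:sb}. Put $\eta=p/8$ and $K=2/\eta$. Take the cover of Lemma~\ref{lem:cover} for $m=c_1N$, and set
\[
\sigma_j=(\sigma^2+\delta_j^2)^{1/2},\qquad\bar\sigma=(\sigma^2+\eps^2)^{1/2}.
\]
The constants $c_1,C_2,C_3,C_4$ are chosen in the proof.

\medskip\noindent\emph{Screening.} Call $j$ \emph{admissible} if $|y_i-f_{x_j}(a_i)|>2K\sigma_j$ for at most $2\eta N$ indices $i$. If $\eps\ge\sigma$, output $x_j$ for the first admissible $j$.

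\medskip\noindent\emph{Tournament.} If $\eps<\sigma$, two indices $j,k$ play a match when $D=d(x_j,x_k)$ satisfies $C_3\eps<D\le3C_2\sigma$. Take $\lfloor N/b\rfloor$ disjoint blocks of the sample, each of size $b=\lceil C_4\sigma^2/D^2\rceil$. Say that $j$ \emph{beats} $k$ if the average of
\begin{equation}\label{eq:stat}
\operatorname{sign}\big((f_{x_j}-f_{x_k})(a_i)\big)\,\Big(y_i-\tfrac12(f_{x_j}+f_{x_k})(a_i)\Big)
\end{equation}
is positive on more than half of the blocks. Two indices cannot beat each other. Output $x_j$ for the first admissible $j$ that beats all its admissible opponents.

\medskip
In either case, if no index qualifies, output a fixed point of $T$.

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume that $N\ge16$ and $\eps\ge\sigma/\sqrt N$, since otherwise the probability bound is trivial for large $C$. Fix $j_0$ with $d(x_0,x_{j_0})\le\delta_{j_0}$.

\medskip\noindent\emph{Step 1: screening.} By Markov's inequality, each of the events $|w_i|>K\sigma$ and $|f_{x_0}-f_{x_{j_0}}|(a_i)>K\delta_{j_0}$ has probability at most $\eta/2$. By Hoeffding's inequality, with probability at least $1-2e^{-\eta^2N/2}$, each occurs for at most $\eta N$ indices. On that event $j_0$ is admissible, and every admissible $j$ satisfies
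\begin{equation}\label{eq:close}
|f_{x_j}-f_{x_0}|(a_i)\le3K\sigma_j\quad\text{for at least }(1-3\eta)N\text{ indices }i.
\end{equation}
We claim that, with probability at least $1-Ce^{-cN}$, every $j$ that satisfies \eqref{eq:close} has $d(x_j,x_0)\le C_2\bar\sigma$.

Under (B), apply Lemma~\ref{lem:uniform} with $R=\eps$. Since $3\eta<p/2$, \eqref{eq:close} forces $d(x_j,x_0)\le\max\{\eps,3K\sigma_j/\theta\}$, and the claim follows.

Under (A), suppose that $d(x_j,x_0)>R$. By \eqref{eq:sb}, the probability of \eqref{eq:close} is at most
\[
2^N\big(2\lambda\sqrt{3K\sigma_j/R}\,\big)^{N/2}=(C_1\sigma_j/R)^{N/4},\qquad C_1=192\lambda^2K .
\]
Let $c_1\le1/16$, so that $2m\le N/8$, and let $R\ge C_1\bar\sigma$. Then $h(8R)\le(9R)^{2m}$. As $h(\delta_j)=\sigma_j^{2m}$, \eqref{eq:cover} gives
\[
\sum_{j:\ R<d(x_j,x_0)\le2R}\Big(\frac{C_1\sigma_j}R\Big)^{N/4}
\le\Big(\frac{C_1\bar\sigma}R\Big)^{N/4-2m}\,16\frac R\eps\,(9C_1)^{2m}
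\le16\frac R\eps\Big(\frac{9C_1^2\bar\sigma}R\Big)^{N/8}.
\]
Take $C_2=9e^8C_1^2$ and sum over $R=2^kC_2\bar\sigma$, $k\ge0$. The total is at most $32C_2(\bar\sigma/\eps)e^{-N}\le C\sqrt Ne^{-N}$, which proves the claim.

If $\eps\ge\sigma$, then $\bar\sigma\le\sqrt2\eps$ and the theorem follows. Assume from now on that $\eps<\sigma$. On the events above, any two admissible points are within $3C_2\sigma$ of each other.

\medskip\noindent\emph{Step 2: the tournament.} Put $\kappa_0=\theta p/2$ and $b_0=\lceil5/p^2\rceil$. Choose
\[
C_4=\max\{400/\kappa_0^2,\ 9C_2^2b_0\},\qquad C_3=\max\{50/\kappa_0,\ \sqrt{2C_4}\}.
\]
In every match we then have $b_0\le b\le2C_4\sigma^2/D^2\le N$. So there are at least $ND^2/(4C_4\sigma^2)$ blocks.

Consider a match between $j_0$ and $k$. With $s_i$ denoting the sign in \eqref{eq:stat}, the statistic equals
\[
\tfrac12|f_{x_{j_0}}-f_{x_k}|(a_i)+s_i\,(f_{x_0}-f_{x_{j_0}})(a_i)+s_iw_i .
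\]
On a given block, the averages of the three terms behave as follows.
\begin{itemize}
\item The first is at least $\kappa_0D/2$ with probability at least $0.9$, by \eqref{eq:weak} and Hoeffding's inequality.
\item The second is at most $10\eps\le\kappa_0D/5$ in absolute value with probability at least $0.9$, by Markov's inequality.
\item The third is at most $4\sigma/\sqrt b\le\kappa_0D/5$ in absolute value with probability at least $15/16$. This is Chebyshev's inequality, since $\E s_iw_i=0$.
\end{itemize}
So each block average is positive with probability at least $0.7$. By Hoeffding's inequality, $j_0$ fails to beat $k$ with probability at most $\exp(-c_2ND^2/\sigma^2)$, where $c_2=1/(50C_4)$.

Since $h(\delta_k)\ge\sigma^{2m}$, \eqref{eq:cover} shows that for $R\ge\eps$ at most $16(R/\eps)\exp(64mR^2/\sigma^2)$ indices $k$ have $d(x_k,x_{j_0})\le2R$. Let $c_1\le c_2/128$ and sum over $R=2^lC_3\eps$, $l\ge0$. The probability that $j_0$ fails to win one of its matches is at most
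\[
\sum_{l\ge0}16C_32^l\exp\Big(-\frac{c_2C_3^24^l}2\cdot\frac{N\eps^2}{\sigma^2}\Big)\le Ce^{-cN\eps^2/\sigma^2},
\]
where we used $N\eps^2\ge\sigma^2$.

Outside all the exceptional events, $j_0$ qualifies, so the algorithm selects some admissible $j$. This index cannot be an opponent of $j_0$, because it would have to beat $j_0$. Hence $d(x_j,x_{j_0})\le C_3\eps$, and $d(\hx,x_0)\le(C_3+1)\eps$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:minimax}}

\noindent\emph{The upper bound.} Choose $C'$ and $N_0$ so that the failure probability in Theorem~\ref{thm:upper} is at most $1/4$ when $N\ge N_0$ and $\eps\ge\eps_1:=C'\sigma/\sqrt N$. Let $m=cN$ with $c\le c_1$. If $r_m\ge\eps_1$, apply that theorem with any $\eps>r_m$ and let $\eps$ decrease to $r_m$.

If $r_m<\eps_1$, apply it with $\eps=\eps_1$. With probability at least $3/4$ we have $D:=d(\hx,x_0)\le C\eps_1$. If $c$ is small enough, this implies $mD^2/(4\sigma^2)\le\log2$. Then
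\[
\cH(\{\hx,x_0\})\ge\min\{2\sigma^{2m},h(D)\}\ge h(D/2).
\]
Since $\hx\in T$, it follows that $D\le r_m$.

\medskip\noindent\emph{The lower bound.} Let $m=CN$ with $C$ large. Let $S\subset T$ be bounded, with $D=\diam S>0$ and $\cH(S)\ge h(D/2)$. We show that for every estimator there is $x_0\in T$ with
\begin{equation}\label{eq:goal}
\Pr\big(d(\hx,x_0)\ge D/200\big)\ge1/3 .
\end{equation}
Since $T$ is closed, we may assume that $S$ is compact. Lemma~\ref{lem:frostman} gives a probability measure $\mu$ on $S$ with
\begin{equation}\label{eq:mu}
\mu(B(x,t))\le h(10t)/h(D/2)\qquad(x\in\R^n,\ t\ge0).
\end{equation}
Fix $x_*\in S$, and let $X\sim\mu$ be independent of $A$ and of the noise. By the fourth moment assumption, if $\sigma>0$, the laws of the data under two points of $S$ have Kullback--Leibler divergence at most $L^4ND^2/(2\sigma^2)$.

\medskip\noindent\emph{Case 1: $4L^4ND^2\le\sigma^2$.} Take $s,t\in S$ with $d(s,t)=D$. By Pinsker's inequality, the two laws are within $1/4$ in total variation. The events $\{d(\hx,s)<D/2\}$ and $\{d(\hx,t)<D/2\}$ are disjoint, so \eqref{eq:goal} holds for $s$ or for $t$.

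\medskip\noindent\emph{Case 2: $4L^4ND^2>\sigma^2$ and $\sigma>D/100$.} Let $P$ be the law of $(A,X,y)$ when $y$ is generated from $X$, and let $Q$ be its law when $y$ is generated from $x_*$. Put $F=\{d(\hx,X)\le D/200\}$. Under $Q$ the estimator is independent of $X$, so by \eqref{eq:mu},
\[
Q(F)\le h(D/20)/h(D/2)\le\exp(-cmD^2/\sigma^2).
\]
Also $\KL(P\|Q)+\log2\le5L^4ND^2/\sigma^2$. By \eqref{eq:fano}, $P(F)\le5L^4N/(cm)\le1/2$.

\medskip\noindent\emph{Case 3: $\sigma\le D/100$.} Here we first treat an auxiliary linear model. Let $M^2=\|x_*\|^2+D$. Changing the sign of $X$ affects neither the data, nor $d$, nor \eqref{eq:mu}. By Lemma~\ref{lem:geom}, we may therefore assume that $\|X\|\le M$ and $\|X-x_*\|\le\sqrt2D/M$.

Put $t_k=2^{-k}D/100$. If $t_k\ge\sigma$, then \eqref{eq:mu} gives $\mu(B(x,t_k))\le(21t_k/D)^{2m}\le(2^{-k}/4)^{2m}$. Decompose according to $t_{k+1}<\max\{d(x,x'),\sigma\}\le t_k$; if $\sigma=0$, the set $B(x,0)$ is $\mu$-null. For every $x$ we obtain
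\begin{equation}\label{eq:energy}
\int_{B(x,D/100)}\Big(\frac D{\max\{d(x,x'),\sigma\}}\Big)^Nd\mu(x')\le\sum_{k\ge0}(200\cdot2^k)^N(2^{-k}/4)^{2m}\le2\cdot200^N16^{-m}.
\end{equation}

Let $\tau>0$ satisfy $\sigma/M\le\tau\le D/M$. Set $Z=AX+\tau\Gamma$, where $\Gamma$ is an independent standard Gaussian vector in $\R^N$. Since $\E\|Z-Ax_*\|^2\le3ND^2/M^2$, the event
\[
\mathcal G=\{\|Z-Ax_*\|\le6\sqrt ND/M\}
\]
has probability at least $11/12$. We claim that for every measurable $\tilde x$,
\begin{equation}\label{eq:linear}
\Pr\big(d(\tilde x(A,Z),X)\le D/200,\ \mathcal G\big)\le e^{-m}.
\end{equation}

Let $\varphi$ be the density of $\tau\Gamma$, and let $\psi$ be the density of $N(0,2\tau^2)$ on $\R$. The left side of \eqref{eq:linear} equals
\[
\E_A\int_{\|z-Ax_*\|\le6\sqrt ND/M}\ \int_{B(\tilde x(A,z),D/200)}\varphi(z-Ax)\,d\mu(x)\,dz .
\]
The domain of $z$ has volume at most $(25D/M)^N$. Any two points of the inner domain are within $D/100$ of each other. Moreover, $\int\varphi(z-Ax)\varphi(z-Ax')\,dz=\prod_i\psi(\inr{a_i,x-x'})$. By the Cauchy--Schwarz inequality in $(A,z)$, the square of the left side of \eqref{eq:linear} is at most
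\begin{equation}\label{eq:cs}
(25D/M)^N\iint_{d(x,x')\le D/100}\big(\E\,\psi(\inr{a,x-x'})\big)^N\,d\mu(x)\,d\mu(x').
\end{equation}
Condition (A) yields
\[
\E\,\psi(\inr{a,u})=\int_0^\infty(-\psi'(t))\Pr(|\inr{a,u}|\le t)\,dt\le\frac\lambda{2\|u\|}.
\]
We also have $\psi\le1/\tau$ and $d(x,x')\le2M\|x-x'\|$. Hence $\E\,\psi(\inr{a,x-x'})\le\lambda M/\max\{d(x,x'),\sigma\}$. By \eqref{eq:energy}, the quantity \eqref{eq:cs} is at most $2(5000\lambda)^N16^{-m}\le e^{-2m}$. This proves \eqref{eq:linear}.

Suppose that $\sigma>0$, and take $\tau=\sigma/M$. Let $P$ be the law of $(A,X,Z,y)$ with $y=\phi(AX)+w$, and let $Q$ be its law with $y=\phi(Z)+w$. Since $\sigma\le D\le M^2$,
\[
\KL(P\|Q)=\frac{\E\|\phi(Z)-\phi(AX)\|^2}{2\sigma^2}\le\frac{N(4\tau^2M^2+3\tau^4)}{2\sigma^2}\le4N .
\]
Let $F=\{d(\hx,X)\le D/200\}\cap\mathcal G$. Under $Q$, the estimator is a function of $(A,Z)$ and of the independent vector $w$. So $Q(F)\le e^{-m}$ by \eqref{eq:linear}. By \eqref{eq:fano},
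\[
P\big(d(\hx,X)\le D/200\big)\le\frac1{12}+\frac{4N+1}m\le\frac12 .
\]

Finally, suppose that $\sigma=0$. Then $\hx$ is a measurable function of $(A,AX)$. By the theorems of Lusin and Tietze, it agrees with a continuous function $\tilde x(A,AX)$ outside an event of probability $1/12$. As $\tau\to0$ we have $\tilde x(A,Z)\to\tilde x(A,AX)$. Fatou's lemma and \eqref{eq:linear} give
\[
\Pr\big(d(\hx,X)<D/200\big)\le\tfrac1{12}+\tfrac1{12}+e^{-m}\le\tfrac12 .
\]
So \eqref{eq:goal} holds in all cases, and $\fM_N\ge D/200$. Take the supremum over $S$. \hfill$\square$

\subsection{Computing $r_m$}

Let $\cN(D)$ be the least number such that every subset of $T$ of diameter at most $D$ can be covered by that many sets of diameter at most $D/4$. The associated local entropy fixed point is
\[
\bar r_m=\sup\big\{D>0:\ \log\cN(D)\ge m\min\{1,D^2/\sigma^2\}\big\},\qquad\sup\emptyset=0 .
\]
We use two simple observations. First,
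\begin{equation}\label{eq:ratio}
\log\frac{h(D/2)}{h(D/4)}\ge m\,\frac{3D^2/16}{\sigma^2+D^2/4}\ge\frac m8\min\{1,D^2/\sigma^2\}.
\end{equation}
Second, let $\sigma>0$. Every set in a cover costs at least $\sigma^{2m}$, so Lemma~\ref{lem:refine} implies:
\begin{equation}\label{eq:count}
\parbox{0.8\textwidth}{if some $S\subset T$ with $\diam S\le D$ needs more than $(1+D^2/\sigma^2)^m$ sets of diameter at most $\eps$ to be covered, then $r_m>\eps$.}
\end{equation}

\begin{Proposition}\label{prop:entropy}
For every $T$ one has $r_m\le\bar r_{m/8}$. If $\bar r_{2m}\le\sigma$, then $r_m\ge\bar r_{2m}/4$. If $T$ is convex and $m\ge1$, then $r_m\ge\bar r_{Cm}/400$ for every $\sigma\ge0$, where $C$ is an absolute constant.
\end{Proposition}

\begin{proof}
If $D=\diam S>\bar r_{m/8}$, then $\cH(S)\le\cN(D)h(D/4)<h(D/2)$ by \eqref{eq:ratio}. This proves the first claim. If $0<D\le\sigma$ and $\log\cN(D)\ge2mD^2/\sigma^2$, then $r_m>D/4$ by \eqref{eq:count}. This proves the second claim. For the third, it remains to show that $\log\cN(D)\ge Cm$ implies $r_m\ge D/400$ when $T$ is convex. We do so by building a Cantor set inside $T$.

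There is $S\subset T$ with $\diam S\le D$ that contains $\cN(D)$ points at mutual distances greater than $D/8$. Take $x_*$ and $M$ as in Lemma~\ref{lem:geom}. By \eqref{eq:trace}, all but at most one of these points satisfy $\|x\|^2\ge\max\{D/16,M^2-2D\}\ge M^2/36$. At least half of those lie within Euclidean distance $\sqrt2D/M$ of the same one of $\pm x_*$; call this set $F$. Distinct points of $F$ are at Euclidean distance between $D/(16M)$ and $3D/M$. Put $\vartheta=1/200$. If $C$ is large, then $|F|\ge4\vartheta^{-6m}$.

Let $\mu$ be the law of $(1-\vartheta)\sum_{k\ge0}\vartheta^kX_k$, where the $X_k$ are independent and uniform on $F$. Its support $S'$ lies in the convex hull of $F$, hence in $T$. We have $\diam S'\le6D$, and $M/7\le\|x\|\le M$ on $S'$. Two sequences that first differ at index $k$ give points at Euclidean distance at least
\[
\vartheta^k\Big(\frac{1-\vartheta}{16}-3\vartheta\Big)\frac DM\ge\frac{\vartheta^kD}{25M}.
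\]

Let $U\subset S'$ be a closed set of diameter $\delta<\vartheta^kD/350$. By Lemma~\ref{lem:geom}, $U$ lies in two Euclidean balls of radius $7\delta/M$. Within each of them, $X_0,\dots,X_k$ are determined. So $\mu(U)\le2|F|^{-k-1}$, and in particular $\mu(U)=0$ if $\delta=0$. If $0<\delta\le D/400$, take the largest such $k$. Then $\delta/(6D)\ge\vartheta^{3(k+1)}$, and
\[
\mu(U)\le\tfrac12\big(\delta/(6D)\big)^{2m}\le\tfrac12\,h(\delta)/h(6D).
\]
Hence $\cH^{D/400}(S')\ge2h(6D)$. By Lemma~\ref{lem:refine}, $r_m>D/400$.
\end{proof}

Thus, in Theorem~\ref{thm:minimax}, $r_m$ may be replaced by $\bar r_m$ for all closed convex sets, at every noise level, after changing the constants. This is false for general sets. A finite set has $r_m(T,0)=0$, however large its local entropy is.

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Let $D>8\eps$, let $S\subset T$ have diameter at most $D$, and fix $x_*\in S$. The set $S\cap B(x_*,\eps)$ has diameter at most $D/4$. For any other $x\in S$,
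\[
xx^\top-x_*x_*^\top=\tfrac\delta2(uv^\top+vu^\top),\qquad\delta\in(0,D],\quad u\in T_{-,\eps},\quad v\in T_{+,\eps}.
\]
Partition the ranges of $\delta/D$, $u$ and $v$ into cells of Euclidean diameter at most $1/12$. Points whose three parameters lie in the same cells are within $D/4$ of each other, because $d$ is the nuclear norm. A nonempty subset of the sphere has width at least $\sqrt{2/\pi}$, so Sudakov's inequality gives $\log\cN(D)\le CE_\eps^2$. If $c$ is small, Proposition~\ref{prop:entropy} yields $r_{c_1N}\le8\eps$. Now apply Theorem~\ref{thm:upper} with $8\eps$. For the last assertion, take $\eps=C\sigma E/\sqrt N$.
\end{proof}

\subsection{Examples}\label{sec:ex}

In the statements about $\fM_N$ below, the hypotheses of Theorem~\ref{thm:minimax} are in force.

\subsubsection{Sparse Vectors}

\begin{Corollary}
Let $T$ be the set of $k$-sparse vectors in $\R^n$, where $1\le k\le n/4$, and put $H=k\log(en/k)$. For all $N\ge Ck$ and $\sigma\ge0$,
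\[
c\,\sigma\big(e^{cH/N}-1\big)^{1/2}\le\fM_N(T,\sigma)\le C\sigma\big(e^{CH/N}-1\big)^{1/2}.
\]
\end{Corollary}

\begin{proof}
Let $m\ge Ck$, and let $S\subset T$ have diameter $D>0$ and satisfy $\cH(S)\ge h(D/2)$. There are at most $e^H$ supports of size $k$. Applying Lemma~\ref{lem:geom} and a volumetric estimate on each support, we get
\[
h(D/2)\le\cH(S)\le e^H(CD/\delta)^kh(\delta)\qquad(0<\delta\le D).
\]
If $\sigma=0$, letting $\delta\to0$ gives a contradiction, so $r_m=0$. If $D\le4\sigma$, take $\delta=D/4$; by \eqref{eq:ratio}, $D\lesssim\sigma\sqrt{H/m}$. If $D>4\sigma>0$, take $\delta=\sigma$. Then $h(D/2)/h(\sigma)\ge(D/2\sigma)^m$ and $(CD/\sigma)^k\le(D/2\sigma)^{m/2}$, so $4\sigma<D\le2\sigma e^{2H/m}$. In every case, $r_m\lesssim\sigma(e^{CH/m}-1)^{1/2}$.

Conversely, by the usual packing of $k$-element supports, $T$ contains at least $e^{cH}$ nonnegative unit vectors at mutual distances of order one. Rescale them to have any diameter $D<\sigma(e^{cH/m}-1)^{1/2}$, and apply \eqref{eq:count}.
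\end{proof}

For $N\gtrsim H$ this is the familiar rate $\sigma\sqrt{H/N}$. The corollary also covers the range $k\lesssim N\ll H$. There the bounds of \cite{EM,LM} give no information, and for Gaussian measurements stability fails, by Theorem~\ref{thm:stab}. Nevertheless, the error for each fixed signal tends to zero linearly with $\sigma$.

\subsubsection{Ellipsoids}

Let $T=\{x\in\R^n:\sum_kk^{2q}x_k^2\le1\}$, where $0<q<1/2$. It is classical that $T$ is covered by $\exp(C_q\rho^{-1/q})$ Euclidean balls of radius $\rho$, uniformly in $n$. Since $d(s,t)\le2\|s-t\|$ on $T$, Proposition~\ref{prop:entropy} gives
\[
\fM_N(T,\sigma)\le C_q\Big(N^{-q}+(\sigma^2/N)^{q/(2q+1)}\Big).
\]
On the other hand, the points $x=(e_1+u)/2$ with $u\in T\cap e_1^\perp$ lie in $T$ and satisfy $d(x,0)\ge1/4$. Hence $E_R\gtrsim n^{1/2-q}$ for $R<1/4$ and $n\ge2$. When $n^{1-2q}\gg N$, the bound in \cite[Theorem A]{LM} is therefore at least $1/4$, while the true error decays as a power of $N$. For linear regression, a gap of this kind was observed in \cite{Men}.

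\subsubsection{Sets of Bounded Width}

If $T\subset B_2^n$, then $d(s,t)>\eps$ implies $\|s\pm t\|>\eps/2$, so $E_\eps\le4\ell(T)/\eps$. Under (A) or (B), Corollary~\ref{cor:width} gives an error of order
\[
\frac{\ell(T)}{\sqrt N}+\Big(\frac{\sigma\ell(T)}{\sqrt N}\Big)^{1/2}.
\]
The resulting rate $N^{-1/4}$ cannot be improved. Take $\sigma=1$, $\rho=cN^{-1/4}$, $n=\lceil e^{\sqrt N}\rceil+1$ and $T=\{(e_1+\rho e_i)/2:2\le i\le n\}$. Then $\ell(T)\lesssim1$, and the mutual distances lie between $\rho/2$ and $\rho$. For small $c$, \eqref{eq:count} gives $\fM_N\gtrsim N^{-1/4}$.

Theorem 2.7 in the first arXiv version of \cite{EM} would give $N^{-1/2+o(1)}$ for this example, so it cannot hold as stated for general $T$. Its proof treats $t\mapsto(t^2+b^2)^{p/2}-t^p$ as increasing, whereas this function decreases for $p<2$. In \cite{LM}, the rate of \cite{EM} is quoted as $N^{-1/4}$.

\section{Connection with Results on Linear Estimation}\label{sec:linear}

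Eldar and Mendelson observed that their sufficient conditions involve essentially the same complexity as those for linear measurements. The results above show that the exact answers have the same form as well.

For stability, let $V$ be the set of normalized differences of distinct points of $T$, and let $A$ be Gaussian. By Gordon's theorem, $\|As-At\|\ge c\sqrt N\|s-t\|$ on $T$ with high probability when $N\gtrsim\ell^2(V)$. Theorem~\ref{thm:gordon} shows that this condition is necessary for every $T$. Up to constants, losing the phase therefore amounts to adding the squared width of the normalized sums to the number of measurements.

For recovery, consider $y_i=\inr{a_i,x_0}+w_i$ under condition (A), and let $d$ be the Euclidean distance in Definition~\ref{def:r} and in the loss. Theorems~\ref{thm:upper} and~\ref{thm:minimax} remain valid, and the fourth moment assumption is not needed. Indeed, the functions $f_x=\inr{\cdot,x}$ satisfy \eqref{eq:sb} and $\E(f_s-f_t)^2=d^2(s,t)$, so the proofs require only two changes. In Lemma~\ref{lem:cover}, the shells are defined using $\|t\|$ instead of $\|t\|^2$. In Case 3 of the lower bound, one takes $M=1$ and makes no change of sign; for $\sigma>0$, \eqref{eq:linear} with $\tau=\sigma$ applies directly to the data. For linear functionals under (A), this extends the characterization in \cite{Men} from convex symmetric sets to all closed sets. The linear and quadratic minimax errors are thus given by the same parameter, computed for the distances $\|s-t\|$ and $\|s-t\|\,\|s+t\|$ respectively.

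\end{document}
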